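\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gal}{\mathrm{Gal}}

\begin{document}
\title{An Elementary Answer to\\ a Question of Abraham Robinson's}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koenigsmann showed that there are undecidable fields of transcendence degree $1$ over $\Q$ whose proper finite extensions are all decidable, and that a decidable field of algebraic numbers can have undecidable subfields of any prime index. His proofs rest on several deep theorems of field arithmetic. We prove both results using only Hilbert's irreducibility theorem and textbook algebra and model theory.
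\end{abstract}

We call a field {\em decidable} when some algorithm recognizes the sentences of the language of rings that hold in it. In [R], Abraham Robinson asked whether undecidability always passes from a field to its finitely generated extensions. Koenigsmann showed that it does not. His main result is the following, where a bar denotes algebraic closure.

\begin{theorem}[{[K]}]
Among the algebraic extensions of $\overline{\Q}(t)$ there is an uncountable family of undecidable fields $F$, no two of them elementarily equivalent, such that all proper finite extensions of the fields $F$ are decidable and elementarily equivalent to one another.
\end{theorem}

As reported in [K], an example of infinite transcendence degree occurs in the earlier manuscript [CDM]. There are also counterexamples inside $\overline{\Q}$.

\begin{theorem}[{[K]}]
Let $p$ be a prime. Then $\overline{\Q}$ contains infinitely many decidable fields $E$, no two of them elementarily equivalent, each of which has uncountably many undecidable subfields $F$ with $[E:F]=p$.
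\end{theorem}

The proofs in [K] combine four substantial results:
\begin{itemize}
\item a geometric local-global principle ([MB], [GPR]), which provides a Hilbertian pseudo algebraically closed (PAC) field;
\item Weissauer's theorem on finite extensions of Galois extensions of Hilbertian fields ([W]);
\item the theorem of Fried and V\"olklein that Hilbertian PAC fields of characteristic $0$ are $\omega$-free ([FV]);
\item the model theory of $\omega$-free PAC fields ([FJ], Chapter 27).
\end{itemize}
The later examples of Johnson and Ye, of fields whose proper finite extensions are all $\omega$-free and PAC, also rely on [FV] ([JY], Theorem 4.28).

The purpose of this note is to prove both theorems without any of these results. We keep Koenigsmann's plan, which is to encode a set of primes in a Galois extension of a suitable field and to let a finite extension erase the code. But we replace the properties `Hilbertian', `PAC' and `$\omega$-free' by a single condition on pairs of polynomials, and call the fields satisfying it {\em generic}. The condition is visibly first order, it can be arranged by comparing degrees, and it supports a back-and-forth argument. The main step is a direct proof that it passes to proper finite extensions of Galois extensions. The structure of absolute Galois groups never enters.

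The class of generic fields is not new. By Lemma \ref{embed} below and Theorem 27.2.3 of [FJ], it is the class of $\omega$-free PAC fields of characteristic $0$, whose model theory goes back to [J] and [Wh]. We do not use this identification, but it shows that the contribution of section 1 lies in the axioms and the proofs rather than in the statements. Several of the devices are borrowed as well. Lemma \ref{embed} is in the spirit of the Gilmore--Robinson criterion for Hilbertianity [GR]. Proposition \ref{up} combines Weil restriction, familiar from the Ax--Roquette theorem on algebraic extensions of PAC fields, with the use of independent conjugates as in the proofs of Weissauer's theorem in [W] and [F]. Towers like the one in Proposition \ref{exist} are used in [JS] to construct decidable PAC fields.

Section 1 states the two classical facts that we quote and develops what is needed about generic fields. Theorem 1 is deduced in section 2, and Theorem 2 in section 3.

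%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hilbert's theorem and generic fields}

All fields have characteristic $0$. Thus an extension $M/k$ is {\bf regular} exactly when $k$ is algebraically closed in $M$. We write $T=(T_1,\ldots,T_r)$ for a tuple of variables of any length $r\geq 0$, and $X$ for a single variable.

\begin{fact}[{Hilbert's irreducibility theorem; [FJ], Corollary 12.2.3 and Theorem 13.4.2}]
\label{HIT}
Let $k_0$ be a number field or $\overline{\Q}(t)$, and let $0\neq d\in\overline{k_0}[T]$. For $j=1,\ldots,s$ let $M_j/k_0$ be finite and let $h_j\in M_j[T,X]$ be irreducible with $\deg_X h_j>0$. Then there is $a\in k_0^r$ with $d(a)\neq0$ such that each $h_j(a,X)$ is irreducible over $M_j$ of degree $\deg_X h_j$.
\end{fact}

\begin{fact}[{[FJ], Section 2.6}]
\label{reg}
Let $M/k$ be regular, and let $N/k$ be algebraically independent from $M$ over $k$. Then $M$ and $N$ are linearly disjoint over $k$, and $MN/N$ is regular. In particular, $MN\cap\overline{k}=N$ whenever $k\subseteq N\subseteq\overline{k}$.
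\end{fact}

A {\bf test pair} over a field $K$ is a pair $(f,g)$ of non-zero polynomials in $K[T,X]$ such that
\begin{itemize}
\item $f$ is absolutely irreducible and $n:=\deg_X f\geq1$;
\item $g$ has no factor $h\in K[T,X]$ with $1\leq\deg_X h\leq n$.
\end{itemize}
By Gauss's lemma, the second condition says that every root of $g$ in $\overline{K(T)}$ has degree $>n$ over $K(T)$. A {\bf solution} of $(f,g)$ in $K$ is a point $(a,b)\in K^r\times K$ such that
$$f(a,b)=0\quad\mbox{and}\quad g(a,X)\mbox{ has no root in }K.$$
We call $K$ {\bf generic} if every test pair over $K$ has a solution in $K$.

For fixed $r$ and bounded total degrees of $f$ and $g$, this requirement is one first order sentence, which can be written down effectively. Indeed, the possible factors of $g$ have bounded degree, and absolute irreducibility is expressed by quantifier elimination for algebraically closed fields. So {\em the generic fields are the models of a recursive set of axioms}.

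\begin{lemma}
\label{embed}
Let $K$ be generic and $\aleph_1$-saturated. Let $K/k$ and $L/k$ be regular, with $L$ countable. Then there is a $k$-embedding $\varphi:L\to K$ such that $K/\varphi(L)$ is regular.
\end{lemma}

\begin{proof}
We need a $k$-homomorphism $\varphi:L\to K$ such that, whenever a monic $h\in L[X]$ has no root in $L$, the polynomial $\varphi(h)$ has no root in $K$. These are countably many conditions on countably many unknowns, and finitely many $h$ can be replaced by their product. By saturation, it therefore suffices to treat a single $h$, and to define $\varphi$ only on a given finitely generated $k$-subalgebra $A$ of $L$ with $h\in A[X]$.

By the primitive element theorem we may enlarge $A$ so that
$$A=k[u,x,1/d(u)],$$
where the tuple $u$ is algebraically independent over $k$, $0\neq d\in k[T]$, and the minimal polynomial of $x$ over $k(u)$ is $f(u,X)$ for some $f\in k[T,X]$ monic in $X$. Since $L/k$ is regular, $f$ is absolutely irreducible. Put $n=\deg_X f$.

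Take $L$ algebraically independent from $K$ over $k$. Then $KL/L$ is regular, so $h$ has no root in $K(u,x)$. Choose $c\in\Z$ such that $K(u,z+cx)=K(u,x,z)$ for every root $z$ of $h$; only finitely many $c$ fail. Then all roots $z+cx$ of $h(X-cx)$ have degree $>n$ over $K(u)$.

Consider the norm of $h(X-cx)$ from $k(u,x)$ to $k(u)$. It lies in $k[u,1/d(u)][X]$, it is divisible in $A[X]$ by the monic polynomial $h(X-cx)$, and its roots are conjugate over $K(u)$ to the elements $z+cx$. Multiplying it by a power of $d(u)$, we obtain $g(u,X)$ with $g\in k[T,X]$ divisible by $d$. Thus $(f,g)$ is a test pair over $K$.

Let $(a,b)$ be a solution. As $g(a,X)\neq0$, we have $d(a)\neq0$, so $(u,x)\mapsto(a,b)$ defines a $k$-homomorphism $\varphi:A\to K$. The polynomial $\varphi(h)(X-cb)$ divides $g(a,X)$. Hence $\varphi(h)$ has no root in $K$.
\end{proof}

For a field $K$, let $Z(K)$ be the set of polynomials in $\Z[X]$ with a root in $K$.

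\begin{proposition}
\label{complete}
If $K$ and $K'$ are generic and $Z(K)=Z(K')$, then $K\equiv K'$. Consequently, a generic field $K$ is decidable if $Z(K)$ is recursive.
\end{proposition}

\begin{proof}
We may assume that $K$ and $K'$ are $\aleph_1$-saturated. Consider the isomorphisms $k\to k'$ between countable subfields over which $K$ and $K'$, respectively, are regular.

There is at least one. Every number field in $K$ embeds into $K'$, by the primitive element theorem, so $K\cap\overline{\Q}$ embeds into $K'\cap\overline{\Q}$ by K\"onig's lemma. By symmetry there is an embedding in the other direction, and an embedding of a subfield of $\overline{\Q}$ into itself is onto.

Given such an isomorphism $k\to k'$ and $y\in K$, let $L$ be the algebraic closure of $k(y)$ in $K$. By Lemma \ref{embed}, the isomorphism extends to one of the same kind with domain $L$. The same holds with $K$ and $K'$ interchanged, so we have a back-and-forth system, and $K\equiv K'$.

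If $Z(K)$ is recursive, then the axioms for generic fields together with the sentences specifying $Z(K)$ form a complete recursive axiomatization of the theory of $K$.
\end{proof}

\begin{proposition}
\label{up}
Let $K$ be a countable generic field and let $F/K$ be Galois. Then every proper finite extension $E$ of $F$ is generic.
\end{proposition}

\begin{proof}
Let $(f,g)$ be a test pair over $E$. Choose $\alpha$ with $E=F(\alpha)$ and $f\in K(\alpha)[T,X]$. Since $E\neq F$, there is $\sigma\in\Gal(\overline{K}/F)$ with $\beta:=\sigma\alpha\neq\alpha$. The key observation is that
\begin{equation}
\label{key}
z\in K(\alpha,\beta,\sigma z)\quad\mbox{for all }z\in E.
\end{equation}
To see this, write $z=c(\alpha)$ with $c\in F[X]$ of degree $<[E:F]$, so that $\sigma z=c(\beta)$. Suppose $\rho\in\Gal(\overline{K}/K)$ fixes $\alpha$, $\beta$ and $\sigma z$. Then $(\rho c)(\beta)=c(\beta)$, and $\rho c\in F[X]$ because $F/K$ is Galois. As $\beta$ has degree $[E:F]$ over $F$, we get $\rho c=c$. Hence $\rho z=z$, which proves (\ref{key}).

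We shall now find a zero of $f$, in an ultrapower of $E$, that is independent from its image under $\sigma$. Let $\alpha_1=\alpha,\ \alpha_2=\beta,\ldots,\alpha_m$ be the conjugates of $\alpha$ over $K$, and let $f_1=f,\ldots,f_m$ be the corresponding conjugates of $f$. Let $Q=\overline{K}(P_1,\ldots,P_m)$ be the function field of the product of the hypersurfaces $f_j=0$, so the $P_j$ are independent generic zeros of the $f_j$. The action of $\Gal(\overline{K}/K)$ on $\overline{K}$ extends to $Q$, permuting the $P_j$ in the same way as the $\alpha_j$. The Vandermonde system
$$P_j=w_0+\alpha_jw_1+\cdots+\alpha_j^{m-1}w_{m-1}\qquad(j=1,\ldots,m)$$
has a unique solution in tuples $w_l$ from $Q$, and by uniqueness these are invariant under the action. So $R:=K(w_0,\ldots,w_{m-1})$ is regular over $K$, and $Q=R\otimes_K\overline{K}$.

Let $K^*\subseteq E^*\subseteq\Omega$ be the ultrapowers of $K\subseteq E\subseteq\overline{K}$ by a non-principal ultrafilter on $\mathbb{N}$. Then $K^*$ is generic, $\aleph_1$-saturated and regular over $K$. By Lemma \ref{embed} we may assume that $R\subseteq K^*$ and that $K^*/R$ is regular. This identifies $Q$ with $R\overline{K}\subseteq\Omega$, and $P_1=(u,x)$ becomes a zero of $f$ in $E^*$. Let $\sigma$ act on $\Omega$ componentwise. It fixes $K^*$, so $\sigma P_1=P_2$.

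We claim that $P_1$ is a solution of $(f,g)$ in $E^*$. As $E\preceq E^*$, this will finish the proof. Suppose instead that $g(u,z)=0$ for some $z\in E^*$. Since $u$ is algebraically independent over $\overline{K}$, the element $z$ is algebraic over $A:=\overline{K}(P_1)$. Hence $\sigma z$ is algebraic over $\overline{K}(P_2)$, and both $z$ and $\sigma z$ are algebraic over $R$.

In particular, almost all components of $\sigma z$ have bounded degree over $K$. By (\ref{key}), almost every component $z_i$ of $z$ is then a polynomial of bounded degree in $\alpha,\beta,\sigma z_i$ with coefficients in $K$. So $z\in K^*(\alpha,\beta,\sigma z)$. We now shrink this field by three applications of Fact \ref{reg}.
\begin{itemize}
\item Since $K^*/R$ is regular, $z\in R(\alpha,\beta,\sigma z)\subseteq AB$, where
$$B:=\overline{K}(P_2,\ldots,P_m,\sigma z).$$
\item Since $B$ is regular over $\overline{K}$ and algebraically independent from $A$, the extension $AB/A$ is regular. So $z\in A$.
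\item Since $E^*$ and $\overline{K}$ are linearly disjoint over $E$, we have $E^*\cap A=E(P_1)$. So $z\in E(u,x)$.
\end{itemize}
Thus the root $z$ of $g(u,X)$ has degree at most $\deg_X f$ over $E(u)$. This contradicts the definition of a test pair.
\end{proof}

\begin{proposition}
\label{exist}
Let $k_0$ be a number field or $\overline{\Q}(t)$. Then $k_0$ has a generic algebraic extension.
\end{proposition}

\begin{proof}
List the pairs of polynomials in the rings $\overline{k_0}[T,X]$ as $(f_i,g_i)_{i\geq0}$, each pair occurring infinitely often. Starting with $L_0=k_0$, we build two increasing chains of finite extensions $k_i\subseteq L_i$ of $k_0$. The role of $L_i$ is to record elements that must never be adjoined.

Suppose $(f_i,g_i)$ is a test pair over $k_i$, with $n=\deg_X f_i$. Apply Fact \ref{HIT} to $f_i$ over $L_i$ and to the irreducible factors of $g_i$ over $k_i$. This gives $a\in k_0^r$ such that
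\begin{itemize}
\item $f_i(a,X)$ is irreducible of degree $n$ over $L_i$;
\item $g_i(a,X)$ is non-zero, and its irreducible factors over $k_i$ have degree $>n$.
\end{itemize}
Let $b$ be a root of $f_i(a,X)$. Put $k_{i+1}=k_i(b)$, and let $L_{i+1}$ be any finite extension of $L_i(b)$ containing the roots of $g_i(a,X)$. By comparing degrees we see that $g_i(a,X)$ has no root in $k_{i+1}$. If $(f_i,g_i)$ is not a test pair over $k_i$, put $b=0$ and $k_{i+1}=k_i$, and let $L_{i+1}$ be any finite extension of $L_i$.

In both cases $b$ has the same minimal polynomial over $k_i$ as over $L_i$, so $k_{i+1}\cap L_i=k_i$. By induction, $K:=\bigcup_i k_i$ satisfies $K\cap L_i=k_i$ for all $i$.

A test pair over $K$ is a test pair over $k_i$ for all large $i$, so it is treated at some step $i$. The point $(a,b)$ chosen there is a solution in $K$, because a root of $g_i(a,X)$ in $K$ would lie in $K\cap L_{i+1}=k_{i+1}$.
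\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem 1}

By Proposition \ref{exist} there is a generic algebraic extension $K$ of $\overline{\Q}(t)$. For a set $\Sigma$ of primes, let $F_\Sigma$ be the smallest subfield of $\overline{K}$ that contains $K$ and is closed under taking $p$-th roots for all $p\in\Sigma$. It is stable under $\Gal(\overline{K}/K)$, so it is Galois over $K$. For each prime $p$ we have
$$\mbox{every element of $F_\Sigma$ is a $p$-th power in $F_\Sigma$}\iff p\in\Sigma.$$
Only `$\Rightarrow$' needs an argument. Since $K$ contains all roots of unity, each element of $F_\Sigma$ lies in a finite tower over $K$ whose steps have degrees in $\Sigma$. Solving the test pair $(X,\,X^p-T_1)$ gives some $a\in K$ that is not a $p$-th power in $K$. Its $p$-th roots have degree $p$ over $K$, so for $p\notin\Sigma$ they lie in no such tower.

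Hence the fields $F_\Sigma$ are pairwise non-elementarily-equivalent, and $F_\Sigma$ is undecidable for each of the uncountably many non-recursive sets $\Sigma$.

Now let $E$ be a proper finite extension of any $F_\Sigma$. By Proposition \ref{up}, $E$ is generic. As $E\supseteq\overline{\Q}$, the set $Z(E)$ consists of all polynomials other than the non-zero constants. By Proposition \ref{complete}, all these $E$ are decidable and elementarily equivalent.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem 2}

Let $\zeta$ be a primitive $p$-th root of unity, and let $h_1,h_2,\ldots$ be an effective list of the non-zero polynomials in $\Z[X]$. We run the construction of Proposition \ref{exist} with $k_0=\Q(\zeta)$, making the following choice of $L_i$ for $i\geq1$. Let $L_i'$ be generated by the elements that the construction requires in $L_i$, together with the roots of $h_i$. Choose a prime $q_i$ unramified in $L_i'$ and a $p$-th root $y_i$ of $q_i$, and put $L_i=L_i'(y_i)$. By Eisenstein's criterion, $X^p-q_i$ is irreducible over $L_i'$.

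All of this can be done by an algorithm. We work in a computable copy of $\overline{\Q}$, where polynomials in several variables can be factored effectively over any given number field ([FJ], Chapter 19). So we can recognize test pairs over $k_i$ and find the point $a$ by searching. For $q_i$ we take a prime not dividing the discriminant of an integral primitive element of $L_i'$.

Let $K$ be the resulting generic field. For a set $I$ of positive integers put
$$K_I=K(y_j\mid j\in I),\qquad e_i=k_i(y_j\mid j\in I,\ j\leq i)\subseteq L_i.$$
To pass from $e_i$ to $e_{i+1}$ we first adjoin $b$, which has the same minimal polynomial over $e_i$ as over $L_i$. If $i+1\in I$ we then adjoin $y_{i+1}$, which has the same minimal polynomial over $e_i(b)$ as over $L_{i+1}'\supseteq L_i(b)$. Hence $e_{i+1}\cap L_i=e_i$, and by induction
\begin{equation}
\label{cap}
K_I\cap L_i=e_i\quad\mbox{for all }i.
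\end{equation}
If $j\notin I$, then $e_j\subseteq L_j'$, so $y_j\notin K_I$ by (\ref{cap}). As $\zeta\in K$, it follows that $q_j$ is a $p$-th power in $K_I$ if and only if $j\in I$.

For $m\geq1$, let $I=\{m,m+1,\ldots\}$ and $E_m=K_I$. By what we have just seen, the fields $E_m$ are pairwise non-elementarily-equivalent, and each $y_j$ has degree $p$ over $K(y_1,\ldots,y_{j-1})$. So $\Gal(E_m/K)$ is the full product $\prod_{j\in I}\langle\zeta\rangle$, acting on the $y_j$ by multiplication.

For $S\subsetneq I$, consider the element of this group that fixes $y_j$ for $j\in S$ and multiplies $y_j$ by $\zeta$ for $j\in I\setminus S$. It has order $p$, so its fixed field $F_S$ satisfies $[E_m:F_S]=p$. Moreover, $q_j$ is a $p$-th power in $F_S$ if and only if $j\in S$. Therefore the $F_S$ are pairwise non-elementarily-equivalent, and $F_S$ is undecidable for each of the uncountably many non-recursive $S$.

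Finally, $F_S/K$ is Galois, so $E_m$ is generic by Proposition \ref{up}. By (\ref{cap}), the polynomial $h_i$ has a root in $E_m$ if and only if it has one in the number field $e_i$, which we can compute. Thus $Z(E_m)$ is recursive, and $E_m$ is decidable by Proposition \ref{complete}.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{CDM}
\bibitem[CDM]{CDM} G. Cherlin, L. van den Dries, A. Macintyre, {\em The elementary theory of regularly closed fields}, unpublished manuscript.
\bibitem[F]{F} M. Fried, {\em On the Sprind\v{z}uk--Weissauer approach to universal Hilbert subsets}, Israel J. Math. {\bf 51} (1985), 347--363.
\bibitem[FJ]{FJ} M. Fried, M. Jarden, {\em Field Arithmetic}, 3rd edition, Springer, 2008.
\bibitem[FV]{FV} M. Fried, H. V\"olklein, {\em The embedding problem over a Hilbertian PAC-field}, Ann. of Math. {\bf 135} (1992), 469--481.
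\bibitem[GPR]{GPR} B. Green, F. Pop, P. Roquette, {\em On Rumely's local-global principle}, Jahresber. Deutsch. Math.-Verein. {\bf 97} (1995), 43--74.
\bibitem[GR]{GR} P. C. Gilmore, A. Robinson, {\em Metamathematical considerations on the relative irreducibility of polynomials}, Canad. J. Math. {\bf 7} (1955), 483--489.
\bibitem[J]{J} M. Jarden, {\em The elementary theory of $\omega$-free Ax fields}, Invent. Math. {\bf 38} (1976), 187--206.
\bibitem[JS]{JS} M. Jarden, A. Shlapentokh, {\em On decidable algebraic fields}, arXiv:1502.03885.
\bibitem[JY]{JY} W. Johnson, J. Ye, {\em Curve-excluding fields}, arXiv:2303.06063.
\bibitem[K]{K} J. Koenigsmann, {\em On a question of Abraham Robinson}, Israel J. Math. {\bf 214} (2016), 931--943; arXiv:1309.7138.
\bibitem[MB]{MB} L. Moret-Bailly, {\em Groupes de Picard et probl\`emes de Skolem II}, Ann. Sci. \'Ecole Norm. Sup. {\bf 22} (1989), 181--194.
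\bibitem[R]{R} A. Robinson, {\em Metamathematical problems}, J. Symbolic Logic {\bf 38} (1973), 500--516.
\bibitem[W]{W} R. Weissauer, {\em Der Hilbertsche Irreduzibilit\"atssatz}, J. Reine Angew. Math. {\bf 334} (1982), 203--220.
\bibitem[Wh]{Wh} W. H. Wheeler, {\em Model-complete theories of pseudo-algebraically closed fields}, Ann. Math. Logic {\bf 17} (1979), 205--226.
\end{thebibliography}
\end{document}
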